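\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\tO}{\widetilde O}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator*{\Res}{Res}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Meromorphic Jost Functions and Periodicity]{Meromorphic Jost Functions and Asymptotic Series for Perturbations of Periodic and Almost Periodic Jacobi Matrices}
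\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an exponentially small perturbation of a reflectionless Jacobi matrix $J^\circ$ with finite gap or, more generally, homogeneous spectrum. For the free $J^\circ$, Simon proved that the parameters of $J$ have a complete asymptotic series in exponentials if and only if the Jost function is entire meromorphic. We show that this equivalence holds exactly when $J^\circ$ is periodic. A meromorphic Jost function always yields an explicit series, but for each nonperiodic $J^\circ$, a one-term series can produce a natural boundary. In the periodic case, the poles and the exponents of the series, counted with multiplicity, generate the same semigroup, and they are not both finite in number unless there are none. For the free $J^\circ$, we obtain a sharp form of Simon's relation between the two sets and, for simple poles, a closed formula for every coefficient.
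\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the half-line Jacobi matrix
\begin{equation}\label{1.1}
J=\begin{pmatrix} b_1&a_1&0&\cdots\\ a_1&b_2&a_2&\cdots\\ 0&a_2&b_3&\cdots\\ \vdots&\vdots&\vdots&\ddots\end{pmatrix},
\qquad a_n>0,\quad b_n\in\bbR,
\end{equation}
and the link between the asymptotics of its parameters and the singularities of its Jost function. We write $c_n=\tO(t^n)$ if $\limsup\abs{c_n}^{1/n}\le t$, and $J-\hat J=\tO(t^n)$ if $\abs{a_n-\hat a_n}+\abs{b_n-\hat b_n}=\tO(t^n)$.

Suppose first that $a_n\to1$ and $b_n\to0$ exponentially fast. The Jost function $u(z)$, where the energy is $x=z+z^{-1}$, is then analytic near $\abs z\le1$. The parameters have a complete asymptotic series in terms $n^j\mu^{-2n}$ precisely when
\begin{equation}\label{1.2}
B(z)=1-\sum_{n\ge1}\bigl[b_nz^{2n-1}+(a_n^2-1)z^{2n}\bigr]
\end{equation}
is meromorphic in $\bbC$. Let $T$ be the set of poles of $B$. Let $P$ be the set of poles of the pair $(u,u^{(1)})$, where $u^{(1)}$ is the Jost function of $J$ without its first row and column. By \cite[Propositions 4.4 and 4.7]{Jost3}, this is the set called $P$ there. Put
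\[
\bbG_2(S)=\{\pm\mu_1\cdots\mu_m\mid m\ge2,\ \mu_i\in S\}.
\]

\begin{theorem}[Simon \cite{Jost3}]\label{T1.1}
$B$ is entire meromorphic if and only if $u$ is. In that case, $T\subset P\cup(-P)\cup\bbG_2(P)$ and $P\subset T\cup(-T)\cup\bbG_2(T)$.
\end{theorem}

We ask for which limits of the parameters this theorem holds, and what the exact relation between the poles is.

Let $\fre\subset\bbR$ be a finite union of closed intervals or, more generally, a compact homogeneous set. The latter means that $\abs{\fre\cap(x-\delta,x+\delta)}\ge c\delta$ for some $c>0$ and all $x\in\fre$, $0<\delta<1$. Fix a two-sided Jacobi matrix $J^\circ$ that has spectrum $\fre$ and is reflectionless on $\fre$. Every periodic Jacobi matrix is of this kind. Let $\Omega=\bbC\setminus\fre$, let $G$ be the Green's function of $\Omega$ with pole at infinity, extended by $0$ to $\fre$, and set
\[
U_R=\{x\in\bbC\mid e^{G(x)}<R\},\qquad\Omega_R=U_R\setminus\fre\qquad(1<R\le\infty).
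\]
Let $\beta$ be the multivalued analytic function on $\Omega$ with $\abs\beta=e^{-G}$ that has a positive branch to the right of $\fre$. Its multipliers along closed loops form a countable subgroup $\Gamma$ of the unit circle. We call a sequence \emph{$\Gamma$-almost periodic} if it is a uniform limit of finite sums $\sum_{\lambda\in\Gamma}c_\lambda\lambda^n$.

We assume throughout that
\begin{equation}\label{1.3}
J-J^\circ=\tO(R_0^{-2n})\qquad\text{for some }R_0>1,
\end{equation}
and we put $a_0=a_0^\circ$. A \emph{solution} for $J$ is a sequence with
\begin{equation}\label{1.4}
a_ng_{n+1}+b_ng_n+a_{n-1}g_{n-1}=xg_n,\qquad n\ge1.
\end{equation}
The Wronskian is $W_n(g,h)=a_n(g_nh_{n+1}-g_{n+1}h_n)$. Let $\phi^\pm(x)$ be the solutions for $J^\circ$ that decay at $\pm\infty$, normalized to be analytic in $\Omega$, real on $\Omega\cap\bbR$, and to have $W(\phi^+,\phi^-)=1$. There are unique solutions $\psi^\pm$ for $J$ with
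\begin{equation}\label{1.5}
\psi_n^\pm(x)-\phi_n^\pm(x)=o(e^{-nG(x)}).
\end{equation}
Here $\psi^+$ is analytic in $\Omega$, and $\psi^-$ in $\Omega_{R_0}$ (see Section~\ref{s2}). The Jost function is $u=\psi_0^+/\phi_0^+$, and we put $u^\sharp=\psi_0^-/\phi_0^-$. For finite gap sets, $u^\sharp$ is the continuation of $u$ through the bands to the second sheet. For the free $J^\circ$ and $x=z+z^{-1}$ with $\abs z>1$, these two functions are the $u(1/z)$ and $u(z)$ of Theorem~\ref{T1.1}.

\begin{definition}
We say $u$ is \emph{meromorphic up to $R$} if $u^\sharp$ has a meromorphic continuation to $\Omega_R$. We say $J$ has an \emph{asymptotic series up to $R$} if, for every $r<R$,
\begin{equation}\label{1.6}
v_n\equiv\bigl(b_n-b_n^\circ,\ a_n^2-(a_n^\circ)^2\bigr)=\sum_{k=1}^{K(r)}q_k(n)\,n^{j_k}\mu_k^{-2n}+\tO(r^{-2n})
\end{equation}
with $\abs{\mu_k}>1$, integers $j_k\ge0$, and $\Gamma$-almost periodic $q_k$.
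\end{definition}

If $J^\circ$ has period $p$, so do the $q_k$. For the free $J^\circ$ and $R=\infty$, these are the two conditions of Theorem~\ref{T1.1}. Our main result is

\begin{theorem}\label{T1.2}
Let $1<R\le\infty$.
\begin{enumerate}
\item[(a)] If $u$ is meromorphic up to $R$, then $J$ has an asymptotic series up to $R$.
\item[(b)] If $J^\circ$ is periodic, the converse of {\rm(a)} holds.
\item[(c)] If $J^\circ$ is not periodic, the converse fails. For all but countably many $r>1$, the matrix with $a_n=a_n^\circ$ and $b_n=b_n^\circ+r^{-2n}$ has a $u^\sharp$ that continues meromorphically across no point of $\partial U_r$.
\end{enumerate}
\end{theorem}

In view of (c), one wants to know which series do come from meromorphic Jost functions. If $u$ is meromorphic up to $R$, then near each point of $\Omega_R$,
\begin{equation}\label{1.7}
\psi^-=\chi+f\psi^+,
\end{equation}
where $\chi$ is an analytic solution and $f$ is a meromorphic function. The principal parts of $f$ do not depend on $\chi$, and we call them the \emph{polar data} of $J$. Their positions and orders are those of the poles of the pair $(\psi_0^-,\psi_1^-)$.

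Call $f$ \emph{admissible} if it is a real rational function that vanishes at infinity and has its poles in $\Omega$. For such $f$, and for $m\ge n$ with $n$ large in the second formula, define
\begin{align}
F(n,m)&=\sum_y\Res_{x=y}\,f(x)\phi_n^+(x)\phi_m^+(x),\label{1.8}\\
Q(n,m)&=\sum_{k\ge1}(-1)^{k-1}\sum_{l_1,\dots,l_{k-1}>n}F(n,l_1)F(l_1,l_2)\cdots F(l_{k-1},m).\label{1.9}
\end{align}
Here $y$ runs over the poles of $f$. Let $J_f$ be a Jacobi matrix whose parameters for large $n$ are
\begin{equation}\label{1.10}
a_n^2=(a_n^\circ)^2\,\frac{1+Q(n,n)}{1+Q(n+1,n+1)},\qquad
b_n=b_n^\circ+a_{n-1}^\circ Q(n-1,n)-a_n^\circ Q(n,n+1).
\end{equation}

\begin{theorem}\label{T1.3}
{\rm(a)} $u$ is meromorphic up to $R$ if and only if for every $r<R$ there is an admissible $f$ with $J-J_f=\tO(r^{-2n})$. The $f$ that qualify are those whose principal parts in $\Omega_r$ are the polar data of $J$.

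{\rm(b)} Every conjugation symmetric family of principal parts with finitely many poles in each $\Omega_r$, $r<\infty$, is the polar data of some $J$.
\end{theorem}

Now let $J^\circ$ have period $p$, so that $\rho=\beta^p$ is the Floquet multiplier. Then $J$ has an asymptotic series up to $R$ if and only if
\[
\bfB(w)=\sum_{k\ge0}(v_{kp+1},\dots,v_{kp+p})\,w^k
\]
is meromorphic in $\abs w<R^{2p}$. For a pole $y$ of the polar data, let $d(y)$ be its order, let $e(y)$ be the order of the zero of $\beta-\beta(y)$ at $y$, and put
\begin{equation}\label{1.11}
\nu(y)=\lfloor(d(y)-1)/e(y)\rfloor.
\end{equation}
We record poles together with their multiplicities by means of
\begin{align*}
\calP&=\{(\rho(y)^{-2},j)\mid y\text{ is a pole of the polar data and }0\le j\le\nu(y)\},\\
\calT&=\{(w,j)\mid j\ge0\text{ and $\bfB$ has a pole of order greater than $j$ at }w\}.
\end{align*}
Pairs are multiplied by $(w,j)(w',j')=(ww',j+j')$, and $\langle\,\cdot\,\rangle$ denotes the generated semigroup.

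\begin{theorem}\label{T1.4}
Let $J^\circ$ have period $p$ and let $u$ be meromorphic up to $R$.
\begin{enumerate}
\item[(a)] $\langle\calP\rangle=\langle\calT\rangle$ in the region $\abs w<R^{2p}$.
\item[(b)] If $R=\infty$, then $\calP$ and $\calT$ are not both finite unless both are empty.
\end{enumerate}
\end{theorem}

For the free background we can say more.

\begin{theorem}\label{T1.5}
Let $a_n^\circ=1$ and $b_n^\circ=0$.
\begin{enumerate}
\item[(a)] $B$ is meromorphic in $\abs z<R$ if and only if $u$ is. In that disk, $\bbG_2(P)=\bbG_2(T)$, and off this set $B$ and $(u,u^{(1)})$ have the same poles with the same orders. In particular,
\begin{equation}\label{1.12}
T\subset P\cup\bbG_2(P),\qquad P\subset T\cup\bbG_2(T).
\end{equation}
\item[(b)] Suppose $J$ has no eigenvalues and $u$ is entire meromorphic with simple poles. Let $c_\mu=\lim_{z\to\mu}(1-z/\mu)u(z)/u(1/z)$. Then
\begin{align}
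1-a_n^2&\sim\sum_{m\ge1}\sum_{\mu_1,\dots,\mu_m\in P}C\cdot\Bigl(\sum_{i=1}^m(\mu_i-\mu_i^{-1})\Bigr)\Pi^{-2n},\label{1.13}\\
-b_n&\sim\sum_{m\ge1}\sum_{\mu_1,\dots,\mu_m\in P}C\cdot(\Pi-\Pi^{-1})\,\Pi^{-2n+1},\label{1.14}
\end{align}
where
\[
\Pi=\mu_1\cdots\mu_m,\qquad C=\frac{c_{\mu_1}\cdots c_{\mu_m}}{\mu_m\prod_{i<m}(\mu_i\mu_{i+1}-1)},
\]
and the terms with $\abs\Pi<r$ leave an error $\tO(r^{-2n})$.
\item[(c)] Let $S\subset(1,\infty)$ be finite. There is a $J$ with $P=S$ for which the first inclusion in \eqref{1.12} is an equality. There is a $J$ with $T=S\cup(-S)$ for which the second is an equality.
\item[(d)] If $B$ is entire meromorphic and $T$ is finite and nonempty, then $u$ has infinitely many poles.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. No assumption is made about closed gaps, eigenvalues, or resonances at band edges, except in Theorem~\ref{T1.5}(b).

2. We do not know whether the countable exceptional set in Theorem~\ref{T1.2}(c) can be removed. Nor do we classify all pairs $(P,T)$ that occur.
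\end{remarks}

Theorem~\ref{T1.1} was derived from its analog on the unit circle \cite{MSF} by means of a Szeg\H{o} map, a route tied to $\fre=[-2,2]$. It is noted in \cite{Jost3} that there are versions for certain finite radii, and \cite{MSF} discusses which products of poles really occur on the circle; see also \cite{MMS}. The case without poles, that is, the characterization of a given rate of exponential decay, is due to Geronimo \cite{Ger} and Damanik--Simon \cite{Jost2} for the free background, and to Kozhan \cite{Koz1} for periodic backgrounds with all gaps open. Finite range perturbations of periodic and finite gap matrices are treated in \cite{IK,Koz2}. We know of no earlier result on complete asymptotic series for nonconstant backgrounds.

Several of our tools are classical. Formulae \eqref{1.9}--\eqref{1.10} solve a Marchenko equation of finite rank; see \cite{GC,Tes} for the free case and \cite{EMT1,EMT2} for finite gap backgrounds. We derive them by triangular factorization, as in the dressing method \cite{ZS}. Theorem~\ref{T2.2} is an analog at infinity of the local Borg--Marchenko theorem of \cite{SimA}. The idea of gaining a factor $R_0$ at each step of an induction is taken from \cite{MSF}.

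Section~\ref{s2} shows that the polar data in $\Omega_R$ determine $J$ up to $\tO(R^{-2n})$. Section~\ref{s3} computes the polar data of $J_f$ and proves Theorems~\ref{T1.3} and \ref{T1.2}(a). Periodic, free, and nonperiodic backgrounds occupy Sections~\ref{s4}, \ref{s5}, and \ref{s6}.

\section{Transfer Matrices and a Comparison Theorem}\label{s2}

We use the following theorem of Sodin--Yuditskii \cite{SY} (see also \cite[Section~2]{VY} and, for finite gap sets, \cite{CSZ}). The function $G$ is continuous on $\bbC$. Let $\theta$ be the character of $\beta$, an element of the compact group of characters of the fundamental group of $\Omega\cup\{\infty\}$. There is a character $\alpha$ such that $\log a_n^\circ$ and $b_n^\circ$ are continuous functions of $\alpha\theta^{-n}$, and $\beta(x)^nk(x,\alpha\theta^{-n})$ is a nontrivial solution for $J^\circ$. Here $k$, a normalized reproducing kernel, is locally analytic in $x$ and jointly continuous. The same applies to the reflection of $J^\circ$ under $n\to-n$.

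\begin{proposition}\label{P2.1}
The sequences $a_n^\circ$ and $b_n^\circ$ are $\Gamma$-almost periodic, and $\inf a_n^\circ>0$. Solutions $\phi^\pm$ with the normalization of Section~\ref{s1} exist. On every closed disk in $\Omega$, and for every branch of $\beta$, the sequences $\beta(x)^{\mp n}\phi_n^\pm(x)$ are $\Gamma$-almost periodic, uniformly in $x$.
\end{proposition}

\begin{proof}
Continuous functions of $\alpha\theta^{-n}$ are $\Gamma$-almost periodic by the Stone--Weierstrass theorem. The solution that decays at $+\infty$ and equals $1$ at $n=0$ is meromorphic in $\Omega$, with real poles. Multiply it by a real Weierstrass product with exactly these zeros to get $\phi^+$, which vanishes identically in $n$ at no $x\in\Omega$. The solutions decaying at $\pm\infty$ are independent at each point of $\Omega$, so $W(\phi^+,\phi^-)=1$ defines an analytic $\phi^-$. Locally, $\phi^\pm$ are meromorphic multiples of the Sodin--Yuditskii solutions. This gives the last assertion on circles that avoid the poles of the multipliers, and Cauchy's formula gives it inside.
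\end{proof}

For a solution $g$, put $\vec g_n=(g_{n+1},a_ng_n)^t$. Then $\vec g_n=A_n\vec g_{n-1}$, where
\[
A_n=\frac1{a_n}\begin{pmatrix}x-b_n&-1\\a_n^2&0\end{pmatrix},\qquad\det A_n=1.
\]
Let $A(n,m)=A_n\cdots A_{m+1}$. On compact subsets of $\Omega$,
\begin{equation}\label{2.1}
\|A(n,m)^{\pm1}\|\le Ce^{(n-m)G(x)},\qquad n\ge m\ge0.
\end{equation}
For $J^\circ$ this holds because the entries are bounded multiples of differences of products of a $\phi^+$ and a $\phi^-$. It passes to $J$ by Gronwall's inequality, since $\sum\|A_n-A_n^\circ\|<\infty$. By the maximum principle,
\begin{equation}\label{2.2}
\|A(n,m)^{\pm1}\|\le C_r\,r^{n-m}\qquad\text{on }U_r.
\end{equation}

The solutions in \eqref{1.5} are given by
\[
\vec\psi_n^\pm=\lim_{N\to\infty}A(N,n)^{-1}\vec\phi_N^\pm
=\vec\phi_n^\pm+\sum_{k>n}A(k,n)^{-1}(A_k^\circ-A_k)\vec\phi_{k-1}^\pm.
\]
The $k$th term is $O(e^{-nG}\|A_k-A_k^\circ\|)$ for $\psi^+$ and $O(e^{(2k-n)G}\|A_k-A_k^\circ\|)$ for $\psi^-$. So the sums converge, and \eqref{1.5} holds, locally uniformly in $\Omega$ and $\Omega_{R_0}$, respectively. By \eqref{2.1}, a nonzero solution has $\|\vec g_n\|\ge ce^{-nG}$. This gives uniqueness, and shows that $\vec\psi_0^+(x)\ne0$ for all $x\in\Omega$. The zeros of $\psi_0^+$ in $\Omega$ are therefore eigenvalues of $J$.

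We have $W(\psi^+,\psi^-)=1$. Hence $u^\sharp$ continues meromorphically to $\Omega_R$ if and only if $\vec\psi_0^-$ does. Near any point of $\Omega$ there is an analytic solution $\chi$ with $W(\psi^+,\chi)=1$, and then $\psi^--\chi$ is a multiple of $\psi^+$. This is \eqref{1.7}. Since $\psi^-$ is analytic in $\Omega_{R_0}$, there are finitely many poles in each $\Omega_r$, $r<R$. The polar data are conjugation symmetric.

Let $\hat J$ be a second matrix obeying \eqref{1.3}, and mark its objects with hats. If $J-\hat J=\tO(R^{-2n})$, then
\begin{equation}\label{2.3}
H(x)=\lim_{N\to\infty}A(N,0)^{-1}\hat A(N,0)
\end{equation}
is analytic in $U_R$, with $\det H=1$. Indeed, the increments of the sequence are $A(N,0)^{-1}(\hat A_N-A_N)\hat A(N-1,0)$, and \eqref{2.2} applies. By \eqref{1.5} and \eqref{2.1},
\begin{equation}\label{2.4}
H\,\vec{\hat\psi}_0^{\,\pm}=\vec\psi_0^{\,\pm}
\end{equation}
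at points of $\Omega$ near $\fre$.

\begin{remark}
For a finite gap set, being reflectionless means that $\vec\phi_0^-/\phi_0^-$ is the continuation of $\vec\phi_0^+/\phi_0^+$ through the bands. So \eqref{2.4} with $\hat J=J^\circ$ shows that $u^\sharp$ is the continuation of $u$.
\end{remark}

\begin{theorem}\label{T2.2}
Suppose $\hat u$ is meromorphic up to $R$. Then $J-\hat J=\tO(R^{-2n})$ if and only if $u$ is meromorphic up to $R$ and $J$, $\hat J$ have the same polar data in $\Omega_R$.
\end{theorem}

\begin{proof}
Suppose $J-\hat J=\tO(R^{-2n})$. Every component of $\Omega_R$ comes arbitrarily close to $\fre$, so \eqref{2.4} holds for $\psi^+$ in all of $\Omega_R$, and it continues $\psi^-$ meromorphically to $\Omega_R$. Applying $H$ to $\hat\psi^-=\hat\chi+\hat f\hat\psi^+$ gives \eqref{1.7} with $f=\hat f$.

Conversely, suppose the polar data agree, and let
\[
\eta_n=\psi_n^-\hat\psi_n^+-\psi_n^+\hat\psi_n^-,\qquad n\ge1.
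\]
Both matrices obey \eqref{1.3}, so $H$ is analytic near $\fre$. By \eqref{2.4}, $-\eta_n$ is the upper right entry of $A(n-1,0)H\hat A(n-1,0)^{-1}$, so $\eta_n$ extends analytically across $\fre$. By \eqref{1.7}, locally in $\Omega_R$,
\begin{equation}\label{2.5}
\eta_n=\chi_n\hat\psi_n^+-\psi_n^+\hat\chi_n+(f-\hat f)\psi_n^+\hat\psi_n^+,
\end{equation}
which is analytic. Thus $\eta_n$ is analytic in $U_R$.

Let $s$ be the solution with $s_0=0$ and $a_0s_1=1$, so that $W(\psi^+,s)=\psi_0^+$. Then \eqref{2.5} also holds with the global meromorphic choice $\chi=s/\psi_0^+$, $f=\psi_0^-/\psi_0^+$, and likewise for $\hat J$. With this choice, put $\Xi_n=\chi_n\hat\psi_n^+-\psi_n^+\hat\chi_n$.

Take $r<R$ such that $\partial U_r$ contains no critical point of $G$, no pole of $\psi^-$ or $\hat\psi^-$, and no zero of $\psi_0^+\hat\psi_0^+$. Such $r$ come arbitrarily close to $R$. Since $\psi_n^+\hat\psi_n^+=O(r^{-2n})$ on $\partial U_r$, Cauchy's theorem for $\eta_n$ gives
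\[
\oint_{\partial U_r}x^j\,\Xi_n\,dx=O(r^{-2n}),\qquad j=0,1.
\]
Outside $U_r$, the poles of $\Xi_n$ lie among the finitely many zeros of $\psi_0^+\hat\psi_0^+$. Near such a zero, $\chi$ is an analytic solution plus a meromorphic multiple of $\psi^+$, and similarly for $\hat\chi$. So $\Xi_n$ is an analytic function plus a fixed meromorphic multiple of $\psi_n^+\hat\psi_n^+$, and the residue of $x^j\Xi_n$ is $O(r^{-2n})$. Consequently,
\begin{equation}\label{2.6}
\text{the coefficients of $x^{-1}$ and $x^{-2}$ in $\Xi_n$ at infinity are }O(r^{-2n}).
\end{equation}

To compute them, note that
\[
\chi_n\psi_n^+=\langle\delta_n,(x-J)^{-1}\delta_n\rangle=x^{-1}+b_nx^{-2}+\cdots.
\]
Similarly, $\psi_{k+1}^+/\psi_k^+=a_kM_k$, where $M_k=x^{-1}+b_{k+1}x^{-2}+\cdots$ is the first diagonal resolvent entry of $J$ with $k$ rows and columns removed. On a fixed large circle the $M_k$ are uniformly bounded, so $\abs{\psi_k^+}\ge ce^{-kG}$, and hence $\hat\psi_k^+/\psi_k^+\to1$ uniformly there. By the maximum principle, the product
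\[
\frac{\hat\psi_n^+}{\psi_n^+}=\prod_{k\ge n}\frac{a_kM_k}{\hat a_k\hat M_k}=\sigma_n\Bigl(1+\frac{t_n}x+\cdots\Bigr),
\qquad\sigma_n=\prod_{k\ge n}\frac{a_k}{\hat a_k},\quad t_n=\sum_{k>n}(b_k-\hat b_k),
\]
converges uniformly near infinity. The two coefficients in \eqref{2.6} are therefore
\[
\sigma_n-\sigma_n^{-1}\qquad\text{and}\qquad\sigma_n(b_n+t_n)-\sigma_n^{-1}(\hat b_n-t_n).
\]
The first gives $\sigma_n-1=O(r^{-2n})$. Since $b_n-\hat b_n=t_{n-1}-t_n$, the second then gives $t_{n-1}+t_n=O(r^{-2n})$. As $t_n\to0$, an alternating sum yields $t_n=O(r^{-2n})$. Thus $a_n/\hat a_n=\sigma_n/\sigma_{n+1}=1+O(r^{-2n})$ and $b_n-\hat b_n=O(r^{-2n})$. Let $r\uparrow R$.
\end{proof}

\section{The Marchenko Equation and Prescribed Polar Data}\label{s3}

Fix an admissible $f\ne0$, and let $R_1>1$ be the minimum of $e^{G(y)}$ over its poles. (For $f=0$, we take $J_f$ to have the parameters of $J^\circ$.) The matrix $F$ in \eqref{1.8} is real and symmetric, and it commutes with $J^\circ$. For every $t<R_1$, we have $F(n,m)=O(t^{-n-m})$ for $n,m\ge0$.

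Let $\ell_n^2$ be the space of square summable sequences supported in $\{m>n\}$, and let $F_n$ be the restriction of $F$ to it. Choose $n_0$ with $\|F_{n_0}\|<\frac12$. For $m\ge n\ge n_0$, the series \eqref{1.9} converges, $Q(n,m)=O(t^{-n-m})$, and
\begin{equation}\label{3.1}
Q(n,m)=F(n,m)-\sum_{l>n}Q(n,l)F(l,m).
\end{equation}
With $\tau_n=\det(1+F_n)$, the Schur complement formula gives $1+Q(n,n)=\tau_{n-1}/\tau_n>0$ for $n>n_0$. So \eqref{1.10} defines a Jacobi matrix obeying \eqref{1.3}, and
\begin{equation}\label{3.2}
a_n^2=(a_n^\circ)^2\,\tau_{n+1}\tau_{n-1}/\tau_n^2\qquad\text{for large }n.
\end{equation}

\begin{proposition}\label{P3.1}
The Jost function of $J_f$ is meromorphic up to $\infty$, and the polar data of $J_f$ are the principal parts of $f$.
\end{proposition}

\begin{proof}
Give $\ell_{n_0}^2$ the equivalent inner product $(g,h)=\langle g,(1+F_{n_0})h\rangle$. For $n>n_0$, put
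\[
K_n=(1+Q(n,n))^{-1/2}\Bigl(\delta_n-\sum_{m>n}Q(n,m)\delta_m\Bigr).
\]
By \eqref{3.1}, $K_n$ is a unit vector in $\ell_{n-1}^2$ orthogonal to $\ell_n^2$. Hence $\{K_m\}_{m>n}$ is an orthonormal basis of $\ell_n^2$. Now $J^\circ$ maps $\ell_n^2$ into $\ell_{n-1}^2$, and it is symmetric on $\ell_{n_0+1}^2$ for $(\cdot,\cdot)$ because it commutes with $F$. It follows that for $n\ge n_0+2$,
\begin{equation}\label{3.3}
J^\circ K_n=a_{n-1}K_{n-1}+b_nK_n+a_nK_{n+1}
\end{equation}
with real coefficients. The entries $n-1$ and $n$ of \eqref{3.3} read
\begin{align*}
a_{n-1}^\circ K_n(n)&=a_{n-1}K_{n-1}(n-1),\\
b_n^\circ K_n(n)+a_n^\circ K_n(n+1)&=a_{n-1}K_{n-1}(n)+b_nK_n(n),
\end{align*}
so these coefficients are the ones in \eqref{1.10}.

By \eqref{3.3}, the sums $\sum_mK_n(m)\phi_m^\pm(x)$ solve \eqref{1.4} for $J_f$ for large $n$. Here $x\in\Omega$ for the plus sign, and $x\in\Omega_{R_1}$ for the minus sign. Since $K_n(m)-\delta_{nm}=O(t^{-n-m})$ for all $t<R_1$, they obey \eqref{1.5}, and so they are $\psi_n^\pm$. By \eqref{3.1}, for $m>n$,
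\[
K_n(m)=-\sum_lK_n(l)F(l,m)=-\sum_y\Res_{\xi=y}f(\xi)\psi_n^+(\xi)\phi_m^+(\xi).
\]
Let $W_n(\xi,x)$ be the Wronskian of $\phi^+(\xi)$ and $\phi^-(x)$ for $J^\circ$. Then $W_m-W_{m-1}=(x-\xi)\phi_m^+(\xi)\phi_m^-(x)$, and $W_m\to0$ if $G(\xi)>G(x)$. Summing over $m>n$ gives
\[
\psi_n^-(x)=K_n(n)\phi_n^-(x)+\sum_y\Res_{\xi=y}\frac{f(\xi)\psi_n^+(\xi)W_n(\xi,x)}{x-\xi}.
\]
The right side is meromorphic for $x\in\Omega$. The function $(W_n(\xi,x)-1)/(x-\xi)$ is analytic, because $W_n(\xi,\xi)=1$. So $\psi_n^-$ has the same principal parts as $f\psi_n^+$. This holds for all large $n$, and then for all $n$ by \eqref{1.4}. Thus \eqref{1.7} holds with this $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
For (a), apply Theorem~\ref{T2.2} with $\hat J=J_f$ and with $r$ in place of $R$. The sum of the principal parts of the polar data in $\Omega_r$ is admissible.

For (b), take $1<r_1<r_2<\cdots\to\infty$, and let $f_i$ be the sum of the given principal parts in $\Omega_{r_i}$. By Theorem~\ref{T2.2}, $J_{f_{i+1}}-J_{f_i}=\tO(r_i^{-2n})$. Choose $1=N_1<N_2<\cdots$ so that, for $i\ge2$ and $n\ge N_{i+1}$, the $n$th parameters of these two matrices differ by at most $2^{-i}r_{i-1}^{-2n}$. Let $J$ have the parameters of $J_{f_i}$ for $N_i\le n<N_{i+1}$. Then $J-J_{f_i}=\tO(r_i^{-2n})$ for every $i$, and (a) applies.
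\end{proof}

Next we expand \eqref{1.10} in powers of $F$. The linear term of $v_n$ is
\begin{equation}\label{3.4}
(Lf)_n=\Bigl(a_{n-1}^\circ F(n-1,n)-a_n^\circ F(n,n+1),\ (a_n^\circ)^2\bigl[F(n,n)-F(n+1,n+1)\bigr]\Bigr).
\end{equation}

\begin{lemma}\label{L3.2}
For $J_f$ and every $N\ge1$,
\begin{equation}\label{3.5}
v_n=\sum_{m=1}^N\ \sum_{y_1,\dots,y_m}\bigl(\beta(y_1)\cdots\beta(y_m)\bigr)^{2n}\,V_{y_1\dots y_m}(n)+\tO(R_1^{-2(N+1)n}),
\end{equation}
where the $y_i$ run over the poles of $f$. Each $V_{y_1\dots y_m}$ is a polynomial in $n$ of degree at most $\sum_i\nu(y_i)$ with $\Gamma$-almost periodic coefficients. It is an $m$-linear function of the principal parts of $f$ at $y_1,\dots,y_m$. The terms with $m=1$ add up to $(Lf)_n$.
\end{lemma}

\begin{proof}
Let $F^y$ be the contribution of the pole $y$ to \eqref{1.8}. Near $y$, write
\[
\beta^{2n}=\beta(y)^{2n}\sum_j\binom nj\bigl(\beta^2/\beta(y)^2-1\bigr)^j.
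\]
The $j$th term vanishes at $y$ to order $je(y)$, so only $j\le\nu(y)$ contributes to the residue. Hence, for $i,i'\ge0$,
\[
F^y(n+i,n+i')=\beta(y)^{2n}\sum_{j\le\nu(y)}\binom nj\,q_j(n;i,i'),
\]
where $q_j(n;i,i')$ is the residue at $y$ of $f\cdot(\beta^2/\beta(y)^2-1)^j\beta^{-2n}\phi_{n+i}^+\phi_{n+i'}^+$. By Proposition~\ref{P2.1}, $q_j$ is $\Gamma$-almost periodic in $n$ and bounded by $C\kappa^{i+i'}$ for some $\kappa<1$.

Substitute this in \eqref{1.9}, with summation variables $l_1-n,\dots,l_{k-1}-n$. The sums converge uniformly in $n$, so the $k$th terms of $Q(n,n)$ and $Q(n,n+1)$ have the form of the terms with $m=k$ in \eqref{3.5}. The terms with $k>N$ add up to $O(\|F_{n-1}\|^{N+1})=\tO(R_1^{-2(N+1)n})$. Finally, expand the denominator in \eqref{1.10} in a geometric series. The stated form is preserved by products, by shifts of $n$, and by multiplication by $a_n^\circ$.
\end{proof}

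\begin{proof}[Proof of Theorem~\ref{T1.2}{\rm(a)}]
Given $r<R$, take $f$ from Theorem~\ref{T1.3}(a), and use \eqref{3.5} with $R_1^{N+1}\ge r$.
\end{proof}

\section{Periodic Backgrounds and the Semigroup of Poles}\label{s4}

In this section $J^\circ$ has period $p$. Then $\phi_{n+p}^+=\rho\phi_n^+$ and $\rho+\rho^{-1}=\Delta(x)$, where the discriminant $\Delta$ has degree $p$ and $\fre=\Delta^{-1}([-2,2])$; see \cite[Chapter~7]{Tes}. For $\abs w>1$, the equation $\rho(y)^{-2}=w$ is equivalent to $\Delta(y)^2=w+2+w^{-1}$, with the same multiplicities. Hence
\begin{equation}\label{4.1}
\sum_{y\,:\,\rho(y)^{-2}=w}e(y)=2p.
\end{equation}

We regard $v$ and $Lf$ as $\bbC^{2p}$-valued sequences in $k$ by grouping the sites $kp+1,\dots,kp+p$. An \emph{exponential polynomial} is a finite sum $\sum_wq_w(k)w^{-k}$ with nonzero polynomials $q_w$, and the $w$ are its \emph{rates}. This representation is unique, and if the sum is $\tO(t^k)$, then every rate has $\abs w\ge t^{-1}$. The term of \eqref{3.5} indexed by $y_1,\dots,y_m$ is $w^{-k}$ times a polynomial in $k$ of degree at most $\sum\nu(y_i)$, where $w=\prod\rho(y_i)^{-2}$.

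Definitions \eqref{1.8} and \eqref{3.4} make sense for nonreal $f$ as well. Let $h_1,\dots,h_D$ list the sequences $\partial_x^i\phi^+(y)$, where $y$ is a pole of $f$ and $0\le i<d(y)$. They are linearly independent on every half-line. Indeed, a suitable polynomial in $J^\circ$ turns any nontrivial combination of them into a nonzero multiple of a single $\phi^+(y)$. By the Leibniz rule,
\begin{equation}\label{4.2}
F(n,m)=\sum_{i,j=1}^DC_{ij}h_i(n)h_j(m).
\end{equation}
The matrix $C$ has one diagonal block for each pole. Each block vanishes below its antidiagonal and has nonzero antidiagonal entries, so $C$ is invertible.

\begin{lemma}\label{L4.1}
$L$ is a bijection from the rational functions that vanish at infinity and have their poles in $\Omega$ onto the $\bbC^{2p}$-valued exponential polynomials with rates in $\abs w>1$. It commutes with conjugation. The coefficient of $w^{-k}$ in $Lf$ has degree at least $j\ge0$ if and only if $f$ has a pole $y$ with $\rho(y)^{-2}=w$ and $\nu(y)\ge j$.
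\end{lemma}

\begin{proof}
Suppose $Lf=0$. Then $F(n,n)$ and $a_n^\circ F(n,n+1)$ are independent of $n\ge1$ and tend to zero, so they vanish. If $F(n,n+j-1)$ and $F(n,n+j)$ vanish for all $n\ge1$, then the $(n,n+j)$ entry of $J^\circ F=FJ^\circ$ gives
\[
a_{n-1}^\circ F(n-1,n+j)=a_{n+j}^\circ F(n,n+j+1),\qquad n\ge2.
\]
So $a_n^\circ\cdots a_{n+j}^\circ F(n,n+j+1)$ is independent of $n$, and it too vanishes. By induction, $F(n,m)=0$ for $n,m\ge1$, and \eqref{4.2} shows $f=0$. Thus $L$ is injective.

Fix $w$ and $d\ge1$. Consider those $f$ all of whose poles satisfy $\rho(y)^{-2}=w$ and $\nu(y)<d$. The latter condition means $d(y)\le d\cdot e(y)$, so by \eqref{4.1} these $f$ form a space of dimension $2pd$. By the proof of Lemma~\ref{L3.2}, $L$ maps it into $\{q(k)w^{-k}\mid\deg q<d\}$, which has the same dimension. So $L$ is a bijection between these two spaces, for every $w$ and $d$. This proves the lemma, since the statement on conjugation is clear from \eqref{1.8}.
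\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}{\rm(b)}]
Let $J$ have an asymptotic series up to $R$, and fix $r<R$. By Theorem~\ref{T1.3}(a), it suffices to find an admissible $f$ with $J-J_f=\tO(r^{-2n})$.

Suppose that $R_0\le t<r$, and that we have an admissible $f$, with no poles in $\Omega_{R_0}$, such that $J-J_f=\tO(t^{-2n})$. By \eqref{1.3}, we can start with $f=0$ and $t=R_0$. Put $t'=\min(r,tR_0)$. Both $J$ and $J_f$ have asymptotic series, so
\[
v(J)-v(J_f)=E+\tO(t'^{-2n}),
\]
where $E$ is a real exponential polynomial with rates in $t^{2p}\le\abs w<t'^{2p}$. By Lemma~\ref{L4.1}, $E=Lg$ for an admissible $g$ whose poles obey $e^{G}\ge t$.

Now use \eqref{3.5} for $f+g$ and for $f$, with $N$ large. By multilinearity, the difference consists of $Lg$ and of terms with $m\ge2$ that contain $g$ at least once. Each of the latter is $\tO((tR_0)^{-2n})$. Hence $J-J_{f+g}=\tO(t'^{-2n})$. After finitely many such steps we reach $t'=r$.
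\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
(a) All pairs $(w,j)$ below have $\abs w<R^{2p}$. Let $\Sigma=\langle\calP\rangle$. Given $w$, choose $r<R$ with $\abs w<r^{2p}$, and take $f$ as in Theorem~\ref{T1.3}(a). The coefficient of $w^{-k}$ in the series for $J$ is $q+\tilde q$, where $q$ comes from $Lf$ and $\tilde q$ from the terms of \eqref{3.5} with $m\ge2$. By the definition of $\calT$ and by Lemmas~\ref{L4.1} and \ref{L3.2},
\begin{gather*}
\deg(q+\tilde q)\ge j\iff(w,j)\in\calT,\qquad\deg q\ge j\iff(w,j)\in\calP,\\
\deg\tilde q\ge j\ \Longrightarrow\ (w,j)\in\Sigma\cdot\Sigma.
\end{gather*}
So $\calP$ and $\calT$ coincide off $\Sigma\cdot\Sigma$. In particular, $\calT\subset\Sigma$, and $\calT$ contains $\Sigma\setminus\Sigma\cdot\Sigma$. The latter set generates $\Sigma$, because $\abs w$ is bounded away from $1$ on $\Sigma$. Hence $\langle\calT\rangle=\Sigma$.

(b) By (a), $\calP$ is empty if and only if $\calT$ is. Suppose both are finite and nonempty. The polar data are then those of a single admissible $f\ne0$, and $J-J_f$ decays faster than any exponential.

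By \eqref{4.2}, $\tau_n=\det(1+CX_n)$, where $X_n(i,j)=\sum_{m>n}h_i(m)h_j(m)$. Let $\rho_i$ be the value of $\rho$ at the pole to which $h_i$ belongs. For fixed $l$, the entry $X_{kp+l}(i,j)$ is $(\rho_i\rho_j)^k$ times a polynomial in $k$. Expand $\det(1+CX_n)$ in principal minors and use the Cauchy--Binet formula. This shows that $\tau_{kp+l}$ is an exponential polynomial in $k$. It contains the term
\[
\det C\,\det X_{kp+l}=q_l(k)\,\omega^{-k},\qquad\omega=\prod_{i=1}^D\rho_i^{-2},
\]
and all its other rates have modulus less than $\abs\omega$. Moreover, $q_l\ne0$. Indeed, since $f$ is real, the span of the $h_i$ has a real basis, and in that basis $X_n$ is a Gram matrix of independent vectors.

As $\calT$ is finite, $a_n^2/(a_n^\circ)^2=1+E_n$ up to a superexponentially small error, where each $E_{kp+l}$ is an exponential polynomial with rates in $\abs w>1$. By \eqref{3.2} and the uniqueness of exponential polynomials,
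\[
(1+E_n)\tau_n^2=\tau_{n+1}\tau_{n-1}.
\]
Suppose that $E_{kp+l}$ is not zero for some $l$, and let $w$ be one of its rates of largest modulus. Then the left side has the rate $w\omega^2$, while all rates on the right have modulus at most $\abs\omega^2$. So $E=0$, and $\tau_{n+1}/\tau_n$ is constant for large $n$. Since $\tau_n\to1$, we get $\tau_n=1$ for large $n$, which contradicts $q_l\ne0$.
\end{proof}

\section{The Free Background and a Closed Formula}\label{s5}

Here $p=1$ and $x=z+z^{-1}$ with $\abs z>1$. We have $\beta=z^{-1}$ and $e(y)=1$, and we take $\phi_n^+=z^{-n}$ and $\phi_n^-=z^n/(z-z^{-1})$. Then
\[
\psi_0^+=u(1/z),\qquad\psi_0^-=\frac{u(z)}{z-z^{-1}},\qquad\psi_1^-=\frac{z\,u^{(1)}(z)}{a_1(z-z^{-1})}.
\]
So the poles of the polar data are the points $\mu+\mu^{-1}$ with $\mu\in P$, and the orders agree. For an admissible $f$,
\begin{equation}\label{5.1}
F(n,m)=\Phi(n+m),\qquad\Phi(k)=\sum_\mu q_\mu(k)\mu^{-k},
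\end{equation}
where $\deg q_\mu$ is one less than the order of the pole of $f$ at $\mu+\mu^{-1}$.

\begin{proof}[Proof of Theorem~\ref{T1.5}]
(a) The equivalence is Theorem~\ref{T1.2}(a),(b). By Theorem~\ref{T1.4}(a), the squares of the points of $P$ and of $T$ generate the same semigroup, so $\bbG_2(P)=\bbG_2(T)$. By \eqref{3.4}, the contribution of $Lf$ to the $k$th Taylor coefficient of $B$ is $\Phi(k+2)-\Phi(k)$. Since $\mu^2\ne1$, this produces a pole of order $1+\deg q_\mu$ at each $\mu\in P$, and no others. The terms of \eqref{3.5} with $m\ge2$ produce poles only in $\bbG_2(P)$.

(b) We prove \eqref{1.13}--\eqref{1.14} whenever the polar data have simple poles, with $c_\mu$ defined by $\Phi(k)=-\sum c_\mu\mu^{-k}$. If $J$ has no eigenvalues, then $\psi_0^+$ has no zeros, so we may take $f=\psi_0^-/\psi_0^+$ in \eqref{1.7}. As $dx=(z-z^{-1})\,dz/z$,
\[
\Phi(k)=\sum_\mu\Res_{z=\mu}\frac{u(z)}{u(1/z)}\,z^{-k-1},
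\]
so these $c_\mu$ are the ones in the theorem. By Theorem~\ref{T1.3}(a), it is enough to treat $J_f$.

For a tuple $(\mu_1,\dots,\mu_m)$, put $Z=c_{\mu_1}\cdots c_{\mu_m}\prod_{i<m}(\mu_i\mu_{i+1}-1)^{-1}=\mu_mC$. Summing the geometric series in \eqref{1.9} gives, with sums over all tuples,
\[
g_n\equiv-Q(n,n)=\sum Z\,\Pi^{-2n},\qquad-Q(n,n+1)=\sum\frac Z{\mu_m}\,\Pi^{-2n}.
\]
The second formula and \eqref{1.10} yield \eqref{1.14}. Next, by Cramer's rule,
\[
\frac1{1+Q(n+1,n+1)}=\frac{\tau_{n+1}}{\tau_n}=\langle\delta_{n+1},(1+F_n)^{-1}\delta_{n+1}\rangle=1+\tilde g_n,
\]
and the Neumann series gives $\tilde g_n=\sum Z(\mu_1\mu_m)^{-1}\Pi^{-2n}$. By \eqref{1.10}, $1-a_n^2=g_n-\tilde g_n+g_n\tilde g_n$. In the product, a tuple arises once for each way of cutting it in two. Its total coefficient is therefore
\[
Z\Bigl[1-\frac1{\mu_1\mu_m}+\sum_{i<m}\frac{\mu_i\mu_{i+1}-1}{\mu_{i+1}\mu_m}\Bigr]=\frac Z{\mu_m}\sum_{i=1}^m(\mu_i-\mu_i^{-1}).
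\]
This is \eqref{1.13}.

(c) By Theorem~\ref{T1.3}(b), there is a $J$ with $P=S$, simple poles, and all $c_\mu>0$. Write $\mu_i=e^{t_i}$ with $t_i>0$. By \eqref{1.13}--\eqref{1.14}, a tuple contributes to the $k$th Taylor coefficient of $B$ the amount
\[
C\Bigl[\sum\sinh t_i+\sinh\sum t_i\Bigr]\Pi^{-k}+C\Bigl[\sum\sinh t_i-\sinh\sum t_i\Bigr](-\Pi)^{-k}.
\]
Here $C>0$ and the first bracket is positive. The second is zero for $m=1$ and negative for $m\ge2$. No cancellation is possible, so $T=S\cup\bbG_2(S)$.

For the second example, take $a_n=1$ and $b_n=\sum_{\mu\in S}\gamma_\mu\mu^{-2n}$ with real $\gamma_\mu\ne0$, so that $T=S\cup(-S)$. We use the classical ansatz for exponential potentials (compare \cite{Gas}). Let $\Pi$ run over $1$ and the distinct products of elements of $S$. Put $Y_1=1$ and, omitting terms in which $\Pi/\mu$ is not such a number,
\[
Y_\Pi(z)=\frac{z\,\Pi^2}{(\Pi^2-1)(z^2-\Pi^2)}\sum_{\mu\in S}\gamma_\mu Y_{\Pi/\mu}(z).
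\]
The prefactor is $O(\Pi^{-2})$ locally uniformly in $z$, and $\sum\Pi^{-2}<\infty$. So $y_n(z)=z^n\sum_\Pi Y_\Pi(z)\Pi^{-2n}$ converges to a meromorphic function. It solves \eqref{1.4}, and $z^{-n}y_n\to1$, so it is the Jost solution: $y_0=u$ and $y_1=zu^{(1)}$.

Fix $\Pi_0>1$. The function $Y_\Pi$ has at most simple poles at $\pm\Pi_0$, and none there if $\Pi<\Pi_0$. If all $\gamma_\mu>0$, then $Y_\Pi(\Pi_0)>0$ for $\Pi<\Pi_0$, so $Y_{\Pi_0}$ has a pole at $\Pi_0$. Changing the sign of $z$ has the same effect on $Y_\Pi$ as changing the signs of all $\gamma_\mu$. Hence the residues of $Y_{\Pi_0}$ at $\pm\Pi_0$ are nonzero polynomials in the $\gamma_\mu$. Choose the $\gamma_\mu$ off the zero sets of these countably many polynomials. Then
\[
\Res_{z=\pm\Pi_0}y_n=(\pm\Pi_0)^{-n}\Bigl(\Res_{z=\pm\Pi_0}Y_{\Pi_0}+o(1)\Bigr)\ne0
\]
for large $n$. By \eqref{1.4}, $\pm\Pi_0\in P$. Together with \eqref{1.12}, this gives $P=T\cup\bbG_2(T)$.

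(d) By Theorem~\ref{T1.4}(b), $P$ is infinite. If $\mu\in P$ is not a pole of $u$, then $W(\psi^+,\psi^-)=1$ forces $u(1/\mu)=0$. This happens for only finitely many $\mu$.
\end{proof}

\section{Nonperiodic Backgrounds and Natural Boundaries}\label{s6}

Let $a_n=a_n^\circ$ and $b_n=b_n^\circ+r^{-2n}$. We first isolate the leading singularity of $\psi_0^-$. The following is an analog of the $R^2$ result \cite[Theorem~1.5]{Jost3}.

\begin{lemma}\label{L6.1}
Let $S_r(x)=\sum_{n\ge1}r^{-2n}\phi_n^-(x)^2$ for $x\in\Omega_r$. Then $\psi_0^-+\psi_0^+S_r$ has an analytic continuation to $\Omega_{r^2}$.
\end{lemma}

\begin{proof}
Let $s$ be the solution for $J$ with $s_0=0$ and $a_0s_1=1$, and put $\alpha_n^\pm=W_n(\phi^\pm,s)$. Then
\[
s_n=\alpha_n^+\phi_n^--\alpha_n^-\phi_n^+,\qquad\alpha_n^\pm=\phi_0^\pm-\sum_{k=1}^nr^{-2k}\phi_k^\pm s_k.
\]
On compact subsets of $\Omega$, $s_n=O(e^{nG})$. By \eqref{1.5}, $\alpha_n^\pm\to W(\psi^\pm,s)=\psi_0^\pm$, in $\Omega$ and $\Omega_r$, respectively. It follows that, locally uniformly in $\Omega$,
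\[
\alpha_n^+=\psi_0^++O(r^{-2n}),\qquad\alpha_n^-=O\bigl(n(1+r^{-2n}e^{2nG})\bigr),
\]
and hence $\phi_n^-s_n-\psi_0^+(\phi_n^-)^2=O\bigl(n(1+r^{-2n}e^{2nG})\bigr)$. Therefore, in
\[
\psi_0^-+\psi_0^+S_r=\phi_0^--\sum_{n\ge1}r^{-2n}\bigl[\phi_n^-s_n-\psi_0^+(\phi_n^-)^2\bigr],
\]
the sum converges locally uniformly in $\Omega_{r^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}{\rm(c)}]
If $\Gamma$ were finite, $J^\circ$ would be periodic by Proposition~\ref{P2.1}. So $\Gamma$ is infinite, and $\{\gamma^2\mid\gamma\in\Gamma\}$ is dense in the unit circle.

Fix a branch of $\beta$ in the upper half-plane $\bbC_+$, and put
\[
\xi_n(x)=\beta(x)^{2n}\phi_n^-(x)^2,\qquad c_\lambda(x)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\lambda^{-n}\xi_n(x)\qquad(\lambda\in\Gamma).
\]
By Proposition~\ref{P2.1}, the limit exists locally uniformly, for every branch of $\beta$. So $c_\lambda$ is analytic, and it continues along every path in $\Omega$. Let $\Lambda$ be the set of $\lambda$ with $c_\lambda\not\equiv0$. It is nonempty, because a nonzero almost periodic sequence has a nonzero Fourier coefficient.

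Continue along a loop on which $\beta$ has the multiplier $\gamma$. Since $\phi_n^-$ is single-valued, $\xi_n$ becomes $\gamma^{2n}\xi_n$, and so $c_\lambda$ becomes $c_{\lambda\gamma^{-2}}$. The continuation of a nonzero function is nonzero. Thus $\Lambda$ is invariant under multiplication by every $\gamma^2$, and it is dense in the unit circle.

The functions $c_\lambda$, $\lambda\in\Lambda$, have countably many zeros in $\bbC_+$ altogether. Take any $r>1$ such that none of them lies on $\partial U_r$. The function $-\beta'/\beta$ is the Cauchy transform of the equilibrium measure of $\fre$, so $\beta'\ne0$ in $\bbC_+$. Hence the points $x_0$ with $(r\beta(x_0))^2\in\Lambda$ are dense in $\partial U_r\cap\bbC_+$.

Fix such a point and let $\lambda=(r\beta(x_0))^2$. For $t<1$ close to $1$, define $x_t\in\Omega_r$ near $x_0$ by $\beta(x_t)=t^{-1/2}\beta(x_0)$. Since $\sup_n\abs{\xi_n(x_t)-\xi_n(x_0)}\to0$, and since Ces\`aro convergence implies Abel convergence,
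\[
(1-t)S_r(x_t)=(1-t)\sum_{n\ge1}t^n\lambda^{-n}\xi_n(x_t)\longrightarrow c_\lambda(x_0)\ne0\qquad(t\uparrow1).
\]
Now $\psi_0^+$ and $\phi_0^-$ have no zeros in $\bbC_+$. By Lemma~\ref{L6.1}, $u^\sharp$ is unbounded near each point of a dense subset of $\partial U_r\cap\bbC_+$. By symmetry, the same holds in the lower half-plane. The nonreal points are dense in $\partial U_r$, and poles of a meromorphic function are isolated. So $u^\sharp$ continues meromorphically across no point of $\partial U_r$.
\end{proof}

\end{document}
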